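\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\X}{{\mathbb X}}
\newcommand{\Y}{{\mathbb Y}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}

\begin{document}

\title[The Interacting Fibonacci Chain]{Breakdown of Anomalous Transport in the Interacting Fibonacci Chain}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that interactions can destroy the anomalous Lieb-Robinson bound of the Fibonacci XY chain. For the XXZ chain in any sufficiently strong or sufficiently weak Fibonacci field, there is an interval of anisotropies for which a pair of flipped spins has all transport exponents equal to one and the Lieb-Robinson velocity is positive. If second neighbors interact as well, the same happens for an open set of interactions at every field strength.
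\end{abstract}

\maketitle

\section{Introduction}\label{s.intro}

The interacting Fibonacci chain is a standard many-body model of a one-dimensional quasicrystal. It is the spin-$\frac12$ chain with formal Hamiltonian
\begin{equation}\label{e.chain}
\mathbf H = \sum_{x \in \Z} \big( a_x^* a_{x+1} + a_{x+1}^* a_x + \lambda \omega_x n_x + U_1 n_x n_{x+1} + U_2 n_x n_{x+2} \big).
\end{equation}
Here $a_x^*$ raises the spin at $x$, $n_x = a_x^* a_x$, $\lambda > 0$ is the field strength, and $U_1, U_2 \in \R$. The sequence $\omega$ belongs to the Fibonacci subshift $\Omega \subset \{0,1\}^\Z$, which is the orbit closure of
\begin{equation}\label{e.omegaplus}
\omega^+_x = \chi_{[1-\alpha,1)}(x \alpha \bmod 1), \qquad \alpha = \frac{\sqrt5 - 1}{2}.
\end{equation}
For $U_2 = 0$ this is the XXZ chain with anisotropy $U_1/2$. For $U_1 = U_2 = 0$ it is the XY chain, which is equivalent to free fermions governed by the Fibonacci Hamiltonian.

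We measure transport in two ways. Let $\tau_t$ be the Heisenberg dynamics generated by \eqref{e.chain}. A Lieb-Robinson bound with exponent $\theta$ and velocity $v$ is the statement that, for some $K, \mu > 0$,
\begin{equation}\label{e.lr}
\| [\tau_t(O_x), O_y'] \| \le K \|O_x\| \|O_y'\| \, e^{-\mu ( |x-y| - v |t|^\theta )}
\end{equation}
for all $t \in \R$, all sites $x, y$, and all observables $O_x$, $O_y'$ at these sites. Such a bound always holds with $\theta = 1$ and $v$ large \cite{LR}. It is called anomalous if $\theta < 1$.

Second, the number of raised spins, which we call particles, is conserved. The two-particle sector is $\ell^2(\X)$ with $\X = \{ (x,y) \in \Z^2 : x < y \}$, and there $\mathbf H$ acts as
\begin{equation}\label{e.two}
H = \mathcal A + \lambda (\omega_x + \omega_y) + U_1 \chi_{\{y = x+1\}} + U_2 \chi_{\{y = x+2\}},
\end{equation}
where $\mathcal A$ is the nearest neighbor adjacency operator of $\X$. For an initial configuration $\xi \in \X$, let
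$$
P_\xi(R,T) = \frac2T \int_0^\infty e^{-2t/T} \sum_{|x|+|y| \ge R} | (e^{-itH} \delta_\xi)(x,y) |^2 \, dt
$$
be the time-averaged probability of being at distance at least $R$ from the origin. The transport exponents $\tilde\beta^+_\xi(p)$ and $\tilde\beta^-_\xi(p)$, $p > 0$, are the upper and lower limits as $T \to \infty$ of
$$
\frac{1}{p \log T} \log \Big( \frac2T \int_0^\infty e^{-2t/T} \sum_{(x,y) \in \X} (|x|+|y|)^p \, | (e^{-itH} \delta_\xi)(x,y) |^2 \, dt \Big).
$$
They cannot exceed the ballistic value one.

Without interaction the picture is well developed. The upper transport exponent $\alpha_u^+$ of the Fibonacci Hamiltonian is of order $1/\log\lambda$ for large $\lambda$ by work of Damanik and Tcheremchantsev \cite{DT07, DT08}. It tends to one as $\lambda \to 0$ by work of Damanik and Gorodetski \cite{DG15}, and it was expressed through the dynamics of the trace map for all $\lambda$ in \cite{DGY}. Damanik, Lemm, Lukic, and Yessen \cite{DLLY14, DLLY16} proved that the XY chain obeys \eqref{e.lr} for every $\theta > \alpha_u^+$. In a strong field its light cone is therefore bounded by a very small power of $t$. Their proof depends on the reduction to free fermions, and it has been an open question whether anomalous transport is stable under interactions; see Varma and \v{Z}nidari\v{c} \cite{VZ}. Numerical studies of the XXZ chain at positive particle density have reported diffusion, subdiffusion, and many-body localization, depending on the parameters \cite{CPPG, MLA, VZ}. There is related work on two particles in a cosine potential. Delocalization caused by the interaction was observed numerically in \cite{FIK, FS}, and Bourgain and Kachkovskiy \cite{BK} proved localization at large coupling outside certain energy windows. Together with Jitomirskaya, they announced that localization can fail in these windows \cite{BJK}. For the interacting Fibonacci chain, we know of no earlier rigorous result that decides whether an anomalous bound holds.

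In this paper we show that anomalous transport is not stable in general, even in the strongest fields.

\begin{theorem}\label{t.main}
There are a constant $c_0 > 0$, a function $U_*(\lambda) = u_* \lambda + O(\lambda^{-1})$, where $u_* = -1.682\ldots$ is the real root of $u^3 + 3u^2 + 4u + 3$, and non-empty open intervals $I_\lambda \subset \R$, $\lambda > 0$, with the following property. Suppose that one of these conditions holds:

{\rm (a)} $U_2 = 0$, $\lambda$ is sufficiently large, and $|U_1 - U_*(\lambda)| \le c_0 \lambda^{-3}$;

{\rm (b)} $U_2 = 0$, $\varepsilon \le \lambda |U_1| \le 2 - \varepsilon$ for some $\varepsilon > 0$, and $\lambda$ is sufficiently small, depending on $\varepsilon$;

{\rm (c)} $\lambda > 0$ is arbitrary, $U_1 - U_2 \in I_\lambda$, and $|U_2|$ is sufficiently large, depending on $\lambda$.

Then there is $C > 0$ such that for every $\omega \in \Omega$, some configuration $\xi \in \X$ obeys
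\begin{equation}\label{e.main}
P_\xi(T,T) \ge \frac{1}{C (\log T)^3} \quad \text{and} \quad P_\xi(T^2,T) \ge e^{-CT}
\end{equation}
for all large $T$. In particular, $\tilde\beta^\pm_\xi(p) = 1$ for every $p > 0$.
\end{theorem}

The second estimate in \eqref{e.main} determines the shape of the many-body light cone. The passage from transport to a lower bound for the velocity is in the spirit of \cite{DLY, K16}, where it was carried out for XY chains.

\begin{coro}\label{c.lr}
For the parameters in Theorem~\ref{t.main}, there is $v_0 > 0$ such that, for every $\omega \in \Omega$, the bound \eqref{e.lr} with $\theta = 1$ forces $v \ge v_0$. No anomalous Lieb-Robinson bound holds. The same is true with $(U_1,U_2)$ replaced by $(-U_1,-U_2)$.
\end{coro}

\begin{proof}
Assume \eqref{e.lr} with $\theta = 1$ and $v > 0$, and write $\xi = (x,y)$. The commutator $[n_j, \tau_{-t}(a_x^* a_y^*)]$ maps the state without particles to $n_j e^{-itH}\delta_\xi$. By the Leibniz rule, $\| n_j e^{-itH} \delta_\xi \| \le K' e^{-\mu(|j| - vt)}$ for $t \ge 0$. Every configuration that contributes to $P_\xi(R,T)$ has a particle at a site with $|j| \ge R/2$. Splitting the time integral at $t = R/(4v)$, we find
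$$
P_\xi(R,T) \le K'' e^{-\mu R/2} + e^{-R/(2vT)}.
$$
With $R = T^2$ and $T \to \infty$, \eqref{e.main} yields $v \ge 1/(2C)$. A bound with $\theta < 1$ would imply one with $\theta = 1$ and any $v > 0$, so it is impossible. Finally, the on-site transformation $a_x \mapsto (-1)^x a_x^*$ takes $\mathbf H$ to minus the Hamiltonian with interaction $(-U_1,-U_2)$, up to a constant and a uniform field. The latter generates on-site rotations that commute with the dynamics, and hence it does not affect \eqref{e.lr}.
\end{proof}

The interactions in Theorem~\ref{t.main} are strong compared with the hopping, and in (a) and (c) they are tuned. We make no claim about weak interactions, about the pure XXZ chain at intermediate $\lambda$, or about transport in thermal states.

\section{Effective Chains and the Key Lemma}\label{s.key}

The fast motion is carried by bound pairs. A bound pair sees an effective chain made of two kinds of tiles in Fibonacci order. At a suitable energy, the transfer matrices across the two tiles commute and generate a bounded group. Such critical energies are familiar from dimer and polymer models \cite{DST, DWP, JSS} and from continuum Fibonacci operators \cite{DFG}, but a single particle in the field $\lambda\omega$ has none. The difficulty is that the effective chain has nearest neighbor form only to leading order, and its corrections have infinite range. In this section we show that a critical energy survives these corrections exactly, and that many nearby energies are almost as good.

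\subsection{The Fibonacci Subshift}

Let $S$ denote the shift, $(S\omega)_n = \omega_{n+1}$. A \emph{factor} is a finite word occurring in the elements of $\Omega$. It is right (left) \emph{special} if it can be extended to the right (left) by both letters. We use the following standard facts; see \cite[Chapter~2]{Lo}.

\smallskip

(F1) For each length there is exactly one right special factor and exactly one left special factor. The words $00$ and $111$ are not factors.

(F2) The number of $1$'s in a factor of length $n$ differs from $n\alpha$ by less than one.

(F3) $\Omega$ is invariant under the reflection $\check\omega_n = \omega_{-1-n}$. The sequence $\omega^+$ in \eqref{e.omegaplus} and its reflection $\omega^-$ differ only at the sites $-1, 0$, where they read $10$ and $01$, respectively.

(F4) The substitution $\varsigma : 1 \mapsto 10$, $0 \mapsto 1$ maps $\Omega$ into itself, and every element of $\Omega$ is a shift of an element of $\varsigma(\Omega)$. The words $s_k = \varsigma^k(1)$ satisfy $s_{k+1} = s_k s_{k-1}$, and their lengths $F_k$ are the Fibonacci numbers.

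\smallskip

It follows that for $k \ge 1$, every prefix of $s_{k+1}$ has the form $s_{j_1} s_{j_2} \cdots s_{j_r}$ with $k \ge j_1 > \dots > j_r \ge 0$. Since $s_3$ contains all factors of length two, every factor of length at most $F_k$ occurs in $s_{k+4}$. Inspecting $\varsigma$, $\varsigma^2$, and $\varsigma^3$, one also finds:

\smallskip

(F5) The distances between successive occurrences of $1$ in $\omega \in \Omega$ are $1$ and $2$. For the word $0$ they are $2$ and $3$, and for $11$ they are $3$ and $5$. In each case, coding the smaller distance by $0$ and the larger one by $1$ gives an element of $\Omega$, and every element of $\Omega$ arises in this way.

\subsection{Effective Chains}

Fix a finite set of labels with a distinguished element $*$, called the marker, and two different non-empty palindromes $w_0, w_1$ in the other labels. For $\omega \in \Omega$, replace each letter $\omega_j$ by the word $* w_{\omega_j}$. This gives a label sequence $(\ell_n)_{n \in \Z}$ with markers at sites $m_j$, normalized by $m_0 = 0$. The label sequence of $\check\omega$ is $(\ell_{-n})$.

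Assign to each label $\ell$ a real affine function $e_\ell(z)$ with positive slope, and put
$$
[M^0_\omega(z) f](n) = f(n+1) + f(n-1) - e_{\ell_n}(z) f(n), \qquad \Theta(e) = \begin{pmatrix} e & -1 \\ 1 & 0 \end{pmatrix}.
$$
Let $N_j(z)$ be the transfer matrix across $* w_j$, that is, the product from right to left of the matrices $\Theta(e_\ell(z))$ along this word. We call $M^0$ \emph{critical} if
\begin{itemize}
\item $N_0 N_1 - N_1 N_0$ vanishes at $z = 0$, but its derivative does not, and
\item $|\tr N_j(0)| < 2$ for at least one $j \in \{0,1\}$.
\end{itemize}

Let $\D$ be the open unit disk and $L \in \Z_+$. A family of matrices
$$
M_\omega(z) = M^0_\omega(z) + \sum_{r \ge 1} h^r Q_{r,\omega}(z), \qquad \omega \in \Omega, \ z \in \D,
$$
is called \emph{$L$-admissible} if it has the following two properties.

\smallskip

(A1) The entry $Q_{r,\omega}(z)(n,m)$ vanishes for $|n-m| > Lr$. It depends only on $z$, $m-n$, and the word $\ell_{n-Lr} \cdots \ell_{n+Lr}$. It is holomorphic in $z$, real for real $z$, and bounded by $L^r$.

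(A2) $M_\omega(z)(n,m) = M_\omega(z)(m,n) = M_{\check\omega}(z)(-n,-m)$.

\smallskip

Set $\Lambda = 2 + \max_\ell \sup_{z \in \D} |e_\ell(z)|$. For small $h$, (A1) implies
\begin{equation}\label{e.decay}
|M_\omega(z)(n,m)| \lesssim (4\Lambda)^{-|n-m|}.
\end{equation}

\subsection{The Key Lemma}

The next lemma supplies the solutions from which we will derive \eqref{e.main}.

\begin{lemma}\label{l.key}
Let $M^0$ be critical and $L \in \Z_+$. There is $h_0 > 0$ such that for every $L$-admissible family with $h \in (-h_0,h_0)$, there are $C > 0$, an energy $E_c$, and, for all large $N$, measurable sets $\mathcal E_N \subset (-\frac12,\frac12)$ with the following properties.

{\rm (a)} We have $E_c \in \mathcal E_N$ and $|\mathcal E_N| \ge C^{-1} (\log N)^{-3}$.

{\rm (b)} If $\omega \in \Omega$, $E \in \mathcal E_N$, and $|z - E| \le \frac14$, then $M_\omega(z) f = 0$ has a solution with $f(0) = 1$ and
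\begin{equation}\label{e.key}
|f(m)| \le C e^{CN|z-E|} \Lambda^{\dist(m,[-N,N])} \quad \text{for all } m \in \Z.
\end{equation}

The conclusion remains true, with the same $h_0$, after any sufficiently small change of the coefficients of the functions $e_\ell$.
\end{lemma}

We prepare the proof with two lemmas. The first removes the dependence of a cocycle on distant letters. Let $\{0\} = W_1 \subset W_2 \subset \cdots$ be the intervals in $\Z$ obtained by adding one point at a time, alternately on the right and on the left. A function on $\Omega$ is \emph{$n$-local} if it depends only on $\omega|_{W_n}$. Norms of functions on $\Omega$ are supremum norms.

\begin{lemma}\label{l.cohom}
For each $K \ge 1$ there are $K', \epsilon_0 > 0$ such that the following holds for $0 < \epsilon < \epsilon_0$. Let $\Gamma^{(n)} : \Omega \to \mathrm{GL}(2,\C)$ be $n$-local, with $\|(\Gamma^{(1)})^{\pm1}\| \le K$ and $\|\Gamma^{(n+1)} - \Gamma^{(n)}\| \le \epsilon^n$. Then $\Gamma = \lim \Gamma^{(n)}$ has the form
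\begin{equation}\label{e.cohom}
\Gamma(\omega) = Z(S\omega) A_{\omega_0} Z(\omega)^{-1},
\end{equation}
where $\|A_{\omega_0} - \Gamma^{(1)}(\omega)\| \le K'\epsilon$, $\|Z - I\| \le K'\epsilon$, and
\begin{equation}\label{e.holder}
\|Z(\omega) - Z(\omega')\| \le (K'\epsilon)^n \quad \text{if } \omega|_{W_n} = \omega'|_{W_n}.
\end{equation}
The construction preserves reality and holomorphic dependence on a parameter.
\end{lemma}

\begin{proof}
We first shorten the window by one site. Let $G$ be $(n+1)$-local, and view it as a function of factors of length $n+1$.

Suppose that $W_{n+1}$ extends $W_n$ to the right. Let $\mathsf r$ be the right special factor of length $n$, and let $\mathsf r'$ be $\mathsf r$ without its first letter. By (F1) there is a letter $b$ for which $\mathsf r' b$ is not left special; denote the other letter by $\bar b$. Every occurrence of $\mathsf r' b$ is then the end of an occurrence of $\mathsf r b$. Put $Y(\omega) = G(\mathsf r b) G(\mathsf r \bar b)^{-1}$ if $\omega|_{W_n} = \mathsf r' b$, and $Y(\omega) = I$ otherwise. The function $Y(S\omega)^{-1} G(\omega)$ equals $G(\mathsf r \bar b)$ on both extensions of $\mathsf r$, and it equals $G(\omega)$ elsewhere. It is therefore $n$-local, and so is $Y(S\omega)^{-1} G(\omega) Y(\omega)$.

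If the extension is to the left, let $\mathsf l$ be the left special factor of length $n$, let $\mathsf l'$ be $\mathsf l$ without its last letter, and choose $b$ so that $b \mathsf l'$ is not right special. Put $Y(\omega) = G(b \mathsf l)^{-1} G(\bar b \mathsf l)$ if $\omega|_{W_n - 1} = b \mathsf l'$, and $Y(\omega) = I$ otherwise. Now $G(\omega) Y(\omega)$ and $Y(S\omega)$ are both $n$-local.

In either case write $\mathcal Z_n G = Y$ and $\mathcal R_n G = (Y \circ S)^{-1} G Y$. If $G$ is already $n$-local, then $\mathcal Z_n G = I$ and $\mathcal R_n G = G$. On the ball $\mathcal U$ of radius $1/(2K)$ about $\Gamma^{(1)}$, both maps are Lipschitz with a constant $K_1 \ge 2$ that depends only on $K$.

Define $\Gamma^{(n,j)} = \Gamma^{(n)}$ for $j \ge n$, and
$$
\Gamma^{(n,j)} = \mathcal R_j \Gamma^{(n,j+1)}, \qquad Z^{(n,j)} = \mathcal Z_j \Gamma^{(n,j+1)} \qquad (j \ge 1).
$$
These definitions are consistent, and $Z^{(n,j)} = I$ for $j \ge n$. By induction on $n$, and for fixed $n$ by downward induction on $j$, all $\Gamma^{(n,j)}$ lie in $\mathcal U$ and
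$$
\| \Gamma^{(n+1,j)} - \Gamma^{(n,j)} \|, \ \| Z^{(n+1,j)} - Z^{(n,j)} \| \le K_1^{n+1-j} \epsilon^n \qquad (1 \le j \le n+1).
$$
Indeed, these estimates keep every $\Gamma^{(n,j)}$ within $\sum_{m \ge 1} (K_1\epsilon)^m$ of $\Gamma^{(1,j)} = \Gamma^{(1)}$, so that for small $\epsilon$ the Lipschitz bound applies at the next step.

The product $Z^{(n)} = Z^{(n,n-1)} \cdots Z^{(n,1)}$ is $n$-local, $Z^{(1)} = I$, and $\Gamma^{(n)} = (Z^{(n)} \circ S) \Gamma^{(n,1)} (Z^{(n)})^{-1}$. For small $\epsilon$ we have $\sum_j \|Z^{(n,j)} - I\| \le 1$, and hence $\|Z^{(n+1)} - Z^{(n)}\| \le 6 (K_1\epsilon)^n$. Thus $Z = \lim Z^{(n)}$ and $A_{\omega_0} = \lim \Gamma^{(n,1)}(\omega)$ exist and have the stated properties. The last assertion holds because we took uniform limits of fixed rational expressions with real coefficients.
\end{proof}

The second lemma will be applied to rescaled transfer matrices. We write $\det[v,v']$ for the determinant with columns $v, v'$. Let $\mathcal G(K)$ be the set of holomorphic maps $g : \{|s| < 2\} \to \mathrm{SL}(2,\C)$ that are real on the real axis and satisfy $\|g\| \le K$ and
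$$
\det[g(s)v, g'(s)v] \ge K^{-1} |v|^2 \quad \text{for } s \in (-2,2), \ v \in \R^2.
$$

\begin{lemma}\label{l.family}
For each $K$ there are $c, C > 0$ such that for $g \in \mathcal G(K)$, the function $\varphi = 1 - (\frac12 \tr g)^2$ has the following properties.

{\rm (a)} $|\{ s \in [-1,1] : |\varphi(s)| \le \kappa^2 \}| \le C\kappa$ for every $\kappa > 0$.

{\rm (b)} If $\varphi(0) \ge 0$, then $\varphi \ge c$ on a subinterval of $[-1,1]$ of length $c$.
\end{lemma}

\begin{proof}
Let $s_0$ be a real zero of $\varphi$. The matrix $\Xi = g(s_0)^{-1} g'(s_0)$ is traceless and $\det[v,\Xi v] > 0$ for $v \ne 0$, so $\det \Xi > 0$. If $g(s_0) = \pm I$, then
$$
\varphi(s) = \det\big( g(s) - \tfrac12 \tr g(s) \, I \big) = (s - s_0)^2 \det \Xi + O(|s-s_0|^3).
$$
Otherwise $\pm g(s_0) - I$ is a non-zero nilpotent matrix, that is, a multiple of $v' \mapsto \det[v,v'] \, v$ for some $v \ne 0$. Then $\tr g'(s_0)$ is a non-zero multiple of $\det[v,\Xi v]$, and the zero is simple.

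Since $\mathcal G(K)$ is compact under locally uniform convergence, it follows that $\max(|\varphi|, |\varphi'|, |\varphi''|)$ has a uniform positive lower bound on $[-1,1]$. The first three derivatives of $\varphi$ are uniformly bounded there. Hence $[-1,1]$ splits into a bounded number of intervals, on each of which one of $|\varphi|, |\varphi'|, |\varphi''|$ is uniformly bounded below. This gives (a). If $\varphi(0) \ge 0$, our description of the zeros shows that $\varphi$ is positive somewhere in $(-1,1)$, and (b) follows by compactness.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l.key}]
\emph{Step 1: Transfer matrices.} We single out a two-dimensional space of solutions by a growth condition, as is done for equations with small delays \cite{Dr}. Let $\mathcal B$ be the space of sequences with $\|f\|_{\mathcal B} = \sup_n \Lambda^{-|n|} |f(n)| < \infty$, and let
$$
\pi f = \Big( f(0), \frac{f(1) - f(-1)}{2} \Big) \in \C^2.
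$$
Given $g \in \mathcal B$ and $v \in \C^2$, the problem $M^0_\omega f = g$, $\pi f = v$ is solved by $f(0) = v_1$, $f(\pm1) = \frac12 (e_* v_1 + g(0)) \pm v_2$, and outward recursion. By the choice of $\Lambda$, this unique solution has the form $f = \mathcal Tg + \Phi^0 v$ with uniformly bounded operators $\mathcal T : \mathcal B \to \mathcal B$ and $\Phi^0 : \C^2 \to \mathcal B$. The value $f(n)$ involves only $v$, and the values of $g$ and the labels in $[-|n|,|n|]$.

By (A1), $Q = M_\omega - M^0_\omega$ has norm $O(|h|)$ on $\mathcal B$ for small complex $h$. Therefore the unique $f \in \mathcal B$ with $M_\omega f = 0$ and $\pi f = v$ is
$$
f = \Phi_\omega v = \sum_{i \ge 0} (-\mathcal TQ)^i \Phi^0 v.
$$
The coefficient of $h^r$ in $f(n)$ involves only the labels in $[-|n| - Lr, |n| + Lr]$. Define $\Gamma(\omega)$ by $\Gamma(\omega) v = \pi[f(\cdot + m_1)]$, and let $\Gamma_j(\omega)$, $j \in \Z$, be the iterates of this cocycle over $S$. The sequence $f(\cdot + m_j)$ lies in $\mathcal B$ and is annihilated by $M_{S^j\omega}$. Uniqueness gives $f(\cdot + m_j) = \Phi_{S^j\omega} \Gamma_j(\omega) v$, so that
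\begin{equation}\label{e.growth}
|f(m)| \lesssim \Lambda^{|m - m_j|} \, |\Gamma_j(\omega) v| \quad \text{for all } m, j \in \Z.
\end{equation}
In the same way, (A2) and uniqueness give
\begin{equation}\label{e.refl}
\Gamma_{-j}(\check\omega) = J \Gamma_j(\omega) J, \qquad J = \begin{pmatrix} 1 & 0 \\ 0 & -1 \end{pmatrix}.
\end{equation}

At $h = 0$ we have $\Gamma(\omega) = A^0_{\omega_0}$, where $A^0_j$ is $N_j$ conjugated by $\left( \begin{smallmatrix} 1 & 0 \\ e_*/2 & -1 \end{smallmatrix} \right)$. By Cauchy's estimates there is $L_1 \in \Z_+$ such that for $r \ge 1$, the coefficient of $h^r$ in $\Gamma$ is $(L_1 r + 1)$-local and bounded by $L_1^r$. Let $\Gamma^{(n)}$ be the sum of the terms with $L_1 r < n$. Then Lemma~\ref{l.cohom} applies with $\epsilon = (L_1|h|)^{1/L_1}$. We obtain \eqref{e.cohom}, where $A_j \to A_j^0$ and $Z \to I$ as $h \to 0$, uniformly on $\D$. From now on $h$ is real and small.

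\smallskip

\emph{Step 2: Normalization and monotonicity.} By \eqref{e.cohom} and (F2),
$$
\log|\det \Gamma_j(\omega)| = j \big( (1-\alpha) \log|\det A_0| + \alpha \log|\det A_1| \big) + O(1)
$$
for all $j \in \Z$, uniformly in $\omega$ and $z$. By \eqref{e.refl}, the coefficient of $j$ vanishes. Put $B_j = A_j / \sqrt{\det A_j} \in \mathrm{SL}(2,\C)$, with the root close to one, and for a word $\mathsf w = b_1 \cdots b_n$ put $B(\mathsf w,z) = B_{b_n}(z) \cdots B_{b_1}(z)$. Then
\begin{equation}\label{e.compare}
\|\Gamma_j(\omega)\| \lesssim \max \{ \|B(\mathsf w,z)\| : \mathsf w \text{ is a factor of length } |j| \}.
\end{equation}
The derivatives $B_j'$ are bounded for $|z| \le \frac34$. Suppose that $\|B(\mathsf w',E)\| \le K$ for all subwords $\mathsf w'$ of $\mathsf w$. Expanding the product in the differences $B_j(z) - B_j(E)$, we obtain the standard estimate
\begin{equation}\label{e.pert}
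\|B(\mathsf w,z)\| \le K \exp( CK |\mathsf w| \, |z - E| ) \qquad (|z|, |E| \le \tfrac34).
\end{equation}

For real $z$ and $v$, differentiate the equation $M^0_\omega f = 0$ for $f = \Phi^0 v$ in $z$ and sum the Wronskian identity from one marker to the next. This gives
$$
\det[A^0_{\omega_0} v, (A^0_{\omega_0})' v] = \frac{e_*'}{2} \big( f(0)^2 + f(m_1)^2 \big) + \sum_{0 < n < m_1} e_{\ell_n}' f(n)^2 \gtrsim |v|^2.
$$
By Cauchy's estimates, the same lower bound holds for $B_0, B_1$ on $[-\frac34,\frac34]$ when $h$ is small. By the product rule, on this interval
\begin{equation}\label{e.mono}
\det[B(\mathsf w,E) v, \partial_E B(\mathsf w,E) v] \gtrsim \sum_{\mathsf w'} |B(\mathsf w',E) v|^2,
\end{equation}
where $\mathsf w'$ runs through the proper prefixes of $\mathsf w$.

\smallskip

\emph{Step 3: The critical energy.} In general, commutation of two matrices amounts to two conditions. Reflection symmetry reduces it to one. To see this, we compare the cocycle along $\omega^+$ and $\omega^-$; the limits below are holonomies in the sense of \cite{BGV}. Since $K'\epsilon$ is as small as we wish while $\|A_j^{\pm1}\|$ stays bounded, (F3), \eqref{e.cohom}, and \eqref{e.holder} give
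\begin{align*}
\lim_{n \to \infty} \Gamma_n(\omega^-)^{-1} \Gamma_n(\omega^+) & = Z(\omega^-) A_1^{-1} A_0 Z(\omega^+)^{-1} =: V, \\
\lim_{n \to \infty} \Gamma_{-n}(\omega^+)^{-1} \Gamma_{-n}(\omega^-) & = Z(\omega^+) A_1 A_0^{-1} Z(\omega^-)^{-1}.
\end{align*}
By \eqref{e.refl}, the second limit equals $JVJ$. Consequently,
\begin{equation}\label{e.square}
(JV)^2 = Z(\omega^+) \, A_1 A_0^{-1} A_1^{-1} A_0 \, Z(\omega^+)^{-1}.
\end{equation}
Thus $\det(JV) = \pm1$. Since $JV$ is close to $J (A_1^0)^{-1} A_0^0$, the sign is negative. By the Cayley-Hamilton theorem and \eqref{e.square}, $A_0$ and $A_1$ commute whenever $\tr(JV) = 0$.

As $h \to 0$, the function $\tr(JV)$, which is real on the real axis, converges uniformly to $\rho = \tr(J (A_1^0)^{-1} A_0^0)$. For $h = 0$, \eqref{e.refl} says that $(A^0_j)^{-1} = J A^0_j J$, so each $A_j^0$ has equal diagonal entries. A direct computation then shows that
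$$
A^0_0 A^0_1 - A^0_1 A^0_0 = \rho J.
$$
Since $M^0$ is critical, $\rho$ has a simple zero at the origin. Choose $0 < r < \frac14$ such that $\rho(-r)\rho(r) < 0$ and one of the $A^0_j$ is elliptic throughout $[-r,r]$. For small $h$ we obtain $E_c \in (-r,r)$ at which $B_0$ and $B_1$ commute and one of them is elliptic. They are then simultaneously conjugate to rotations, and
\begin{equation}\label{e.bounded}
\sup_{\mathsf w} \|B(\mathsf w,E_c)\| < \infty.
\end{equation}
We impose no further conditions on $h$. The two properties of $r$, and all constants used so far to restrict $h$, are stable under small changes of the $e_\ell$. This accounts for the last sentence of the lemma.

\smallskip

\emph{Step 4: Nearby energies.} Put $Y_k(z) = B(s_k,z)$ and $x_k = \frac12 \tr Y_k$, so that $Y_{k+1} = Y_{k-1} Y_k$. The Fricke-Vogt invariant
\begin{equation}\label{e.fricke}
\mathcal I = (x_{k+1} - x_k x_{k-1})^2 - (1 - x_k^2)(1 - x_{k-1}^2)
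\end{equation}
does not depend on $k$; compare \cite{S87}. It equals $-\frac14 \det( B_0 B_1 B_0^{-1} B_1^{-1} - I )$, and so $|\mathcal I(E)| \lesssim |E - E_c|^2$. For the one-particle operator, a small invariant was shown to produce almost ballistic transport in \cite{DG15}, using one energy at each scale. To reach all moments we need many energies, and we find them by parameter exclusion.

Suppose that $|E| \le \frac12$ and $\|B(\mathsf w,E)\| \le K$ for all prefixes $\mathsf w$ of $s_k$. Then the bound $K^2$ holds for all subwords of $s_k$. By \eqref{e.pert} and \eqref{e.mono}, if $F_k \ge 8$, then
\begin{equation}\label{e.rescale}
s \mapsto Y_k(E + s/F_k) \quad \text{belongs to } \mathcal G(\tilde K),
\end{equation}
where $\tilde K$ depends on $K$ but not on $k$ or $E$.

Let $n$ be large. We will choose a small $\kappa > 0$ and a large $k_0 \le n$ below, and we put $\delta = 1/F_{k_0}$. Constants do not depend on $n$, $\kappa$, or $k_0$. By \eqref{e.bounded} and \eqref{e.pert}, we have $\|B(\mathsf w,E)\| \lesssim 1$ for $|E - E_c| \le \delta$ and $|\mathsf w| \le 2/\delta$. Apply \eqref{e.rescale} and Lemma~\ref{l.family}(b) at $E_c$, where $|x_{k_0}| \le 1$. We obtain an interval $\mathcal J \subset [E_c - \delta, E_c + \delta]$ of length $c\delta$ on which $1 - x_{k_0}^2 \ge c$. For $k_0 \le k \le n$, let
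$$
\mathcal J_k = \{ E \in \mathcal J : 1 - x_j(E)^2 > \kappa^2 \text{ for } k_0 \le j \le k \}.
$$
For small $\kappa$ we have $\mathcal J_{k_0} = \mathcal J$.

Let $E \in \mathcal J_k$. Each $Y_j(E)$ with $k_0 \le j \le k$ has a fixed point $\zeta_j$ in the hyperbolic plane, and $\zeta_{k_0}$ lies in a fixed compact set. If $d$ denotes hyperbolic distance, then for $k_0 < j \le k$ the trace of a product of two rotations gives
$$
(x_{j+1} - x_j x_{j-1})^2 = (1 - x_j^2)(1 - x_{j-1}^2) \cosh^2 d(\zeta_j,\zeta_{j-1}).
$$
By \eqref{e.fricke}, $\kappa^4 \sinh^2 d(\zeta_j,\zeta_{j-1}) \le \mathcal I$. We require
\begin{equation}\label{e.delta}
\delta \le c_1 \kappa^2 / n,
\end{equation}
with $c_1$ so small that $|\mathcal I| \le \kappa^4/n^2$ on $\mathcal J$. Then $\sum_j d(\zeta_j,\zeta_{j-1}) \le 1$.

Write a prefix of $s_{k+1}$ as $s_{j_1} \cdots s_{j_r} \mathsf w$ with $k \ge j_1 > \dots > j_r \ge k_0$ and $|\mathsf w| \le \sum_{j < k_0} F_j \le 2/\delta$. Each $Y_j$ is an isometry fixing $\zeta_j$. By the triangle inequality, $Y_{j_r} \cdots Y_{j_1}$ maps $\zeta_{j_1}$ to a point within distance one of $\zeta_{j_r}$. Both points lie in a fixed compact set, so this product is bounded. Thus $\|B(\cdot,E)\| \lesssim 1$ on all prefixes of $s_{k+1}$, and \eqref{e.rescale} holds for $Y_{k+1}$ at every $E \in \mathcal J_k$, with a fixed $\tilde K$.

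On $\mathcal J_k$, \eqref{e.fricke} gives $(x_{k+1}^2 - 1)(1 - x_k^2) \le \mathcal I \le \kappa^4$, and hence $x_{k+1}^2 - 1 \le \kappa^2$. It follows that $|1 - x_{k+1}^2| \le \kappa^2$ on $\mathcal J_k \setminus \mathcal J_{k+1}$. Cover $\mathcal J_k$ by $O(\delta F_{k+1})$ intervals of radius $1/F_{k+1}$ with centers in $\mathcal J_k$, and apply Lemma~\ref{l.family}(a) on each of them. The result is
$$
|\mathcal J_k \setminus \mathcal J_{k+1}| \lesssim \kappa\delta.
$$
Now take $\kappa = c_2/n$ with $c_2$ small, so that $|\mathcal J_n| \ge \frac12 |\mathcal J|$. Let $k_0$ be minimal subject to \eqref{e.delta}. Then $k_0 \le n$ for large $n$, and $|\mathcal J_n| \gtrsim n^{-3}$.

Given $N$, take $n$ minimal with $F_{n-4} \ge N$, and set $\mathcal E_N = \mathcal J_n \cup \{E_c\}$. This proves (a). Every factor of length at most $N$ occurs in $s_n$, so the matrices $B(\mathsf w,E)$ of these factors are uniformly bounded for $E \in \mathcal E_N$. By \eqref{e.pert} and \eqref{e.compare}, at the energy $z$ we have $\|\Gamma_j(\omega)\| \lesssim e^{CN|z-E|}$ for $|j| \le N$. Every point of $[-N,N]$ is within bounded distance of a marker $m_j$ with $|j| \le N$. Thus (b) follows from \eqref{e.growth} with $v = (1,0)$.
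\end{proof}

\section{Bound Pairs and the Conclusion of the Proof of Theorem~\ref{t.main}}\label{s.pairs}

It remains to connect the operator \eqref{e.two} with Lemma~\ref{l.key}. We first identify a compression of its resolvent with the inverse of an effective chain. We then estimate this inverse by means of the solutions \eqref{e.key}.

\begin{prop}\label{p.red}
For suitable $c_0$, $U_*$, and $I_\lambda$, the following holds in each of the cases of Theorem~\ref{t.main}. There are a family $M$ to which Lemma~\ref{l.key} applies and real constants $z_0$, $\gamma \ne 0$, $C$ with this property. For every $\omega \in \Omega$, there are $\omega' \in \Omega$ and real, mutually orthogonal vectors $\psi_n \in \ell^2(\X)$, $n \in \Z$, of norm at most one such that $\psi_0 = \delta_\xi$ for some $\xi \in \X$, $\psi_n$ is supported in $\{ |x| + |y| \ge |n| - C \}$, and
\begin{equation}\label{e.red}
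M_{\omega'}(z)^{-1}(n,m) = \gamma \, \langle \psi_n, (H - z_0 - \gamma z)^{-1} \psi_m \rangle \quad \text{for } z \in \D \setminus \R.
\end{equation}
\end{prop}

\begin{proof}
We use the Schur complement formula. If $\left( \begin{smallmatrix} X_{11} & X_{12} \\ X_{21} & X_{22} \end{smallmatrix} \right)$ and $X_{22}$ are invertible, then the upper left block of the inverse is $(X_{11} - X_{12} X_{22}^{-1} X_{21})^{-1}$.

Admissibility is checked in the same way in all three cases. Call an operator-valued power series in $h$ \emph{local} if it is uniformly bounded for small complex $h$ and has the following property: the row of the coefficient of $h^r$ at a given configuration is supported within distance $O(r+1)$ of it, and is determined, covariantly under translations, by the letters of $\omega$ within distance $O(r+1)$ of the two particles. Locality is preserved under sums, products, and division by a power of $h$ when the quotient is holomorphic. By the Neumann series, it is preserved under inversion if the constant term is diagonal with bounded inverse. Each $M$ below is obtained by these operations, and the labels near a site determine the letters of $\omega$ near it. This gives (A1), with the bound $L^r$ coming from Cauchy's estimates. Property (A2) holds because $H$ is real and symmetric, and because the constructions are covariant under the reflection $(x,y) \mapsto (-y,-x)$. We always number the $\psi_n$ from left to right, with $\psi_0$ at a marker nearest to the origin.

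To check criticality, we will use
\begin{equation}\label{e.comm}
\Theta(a)\Theta(b) - \Theta(b)\Theta(a) = (b-a) \begin{pmatrix} 0 & 1 \\ 1 & 0 \end{pmatrix}.
\end{equation}
We treat the cases in order of increasing length.

\smallskip

\emph{Case} (b). Put $h = 1/U_1$ and $b = \lambda U_1$, and regard $b$ as fixed. Let $\gamma = h$ and $z_0 = U_1 + h(2+b)$, and let the $\psi_n$ be the vectors $\delta_{(x,x+1)}$. On the orthogonal complement of their span, $H - z_0 - \gamma z$ compresses to $-h^{-1}(1 + O(h))$. The compression of $\mathcal A^2$ to the span has entries $2$ on the diagonal and $1$ next to it. Hence the Schur complement equals $hM$, where $M = M^0 + O(h)$ and
$$
e_* = z - b \ \text{ if } \omega_x \omega_{x+1} = 11, \qquad e_\circ = z \ \text{ otherwise}.
$$
By (F5), this is an effective chain with $w_0 = {\circ}{\circ}$ and $w_1 = {\circ}{\circ}{\circ}{\circ}$. We have $N_0 = \Theta(z)^2 \Theta(z-b)$, $N_1 = \Theta(z)^2 N_0$, and $\Theta(z)^2 = z\Theta(z) - I$. Thus
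$$
N_0 N_1 - N_1 N_0 = z \, \Theta(z)^2 \big( \Theta(z-b)\Theta(z) - \Theta(z)\Theta(z-b) \big) N_0, \qquad \tr N_0(0) = b.
$$
By \eqref{e.comm}, $M^0$ is critical for $0 < |b| < 2$. By the last sentence of Lemma~\ref{l.key} and compactness, a single $h_0$ serves for $\varepsilon \le |b| \le 2 - \varepsilon$. Since $|h| \le \lambda/\varepsilon$, this case is complete.

\smallskip

\emph{Case} (c). The configurations with $y - x \in \{1,2\}$ form a bi-infinite path in $\X$. Let the $\psi_n$ be the corresponding basis vectors. Put $h = 1/U_2$, $\gamma = 1$, and $z_0 = U_2 + 2\lambda + q_0$, with $q_0$ to be chosen, and regard $U_1 - U_2$ as fixed. The complementary block is again $-h^{-1}(1 + O(h))$. Hence the Schur complement is $M = M^0 + O(h)$, where $M^0$ is the restriction of $H - z_0 - z$ to the path.

As markers take the configurations $(x-1,x+1)$ with $\omega_x = 0$. Set $q = q_0 + z$ and $p = q + \lambda - (U_1 - U_2)$. Then $e_* = q$. Between two successive markers the values of $e$ are
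$$
p, \ q + 2\lambda, \ p \qquad \text{or} \qquad p, \ q + \lambda, \ p - \lambda, \ q + \lambda, \ p,
$$
according to whether the two zeros of $\omega$ have distance $2$ or $3$. By (F5), this is an effective chain. Conjugation by $\Theta(p)$ turns $N_0$ and $N_1$ into $X_0 X$ and $X_1 X$, where
$$
X_0 = \Theta(q + 2\lambda), \quad X_1 = \Theta(q+\lambda)\Theta(p-\lambda)\Theta(q+\lambda), \quad X = \Theta(p)\Theta(q)\Theta(p).
$$
Note that
\begin{equation}\label{e.triple}
\Theta(a)\Theta(b)\Theta(a) = \begin{pmatrix} a(ab-2) & 1 - ab \\ ab - 1 & -b \end{pmatrix}.
\end{equation}
Conjugation by $J$ transposes each of $X_0$, $X_1$, $X$. It follows that
$$
X_0 X X_1 X - X_1 X X_0 X = D(p,q) \begin{pmatrix} 0 & 1 \\ 1 & 0 \end{pmatrix} X,
$$
where $D$ is the sum of the off-diagonal entries of $X_0 X X_1$.

Near $(p,q) = (\lambda, 2/\lambda)$, use the coordinates $\sigma_1 = p - \lambda$ and $\sigma_2 = pq - 2$. If $\sigma_1 = 0$, then $X_1 = -\Theta(2q + 2\lambda)$ by \eqref{e.triple}, and $D = -\sigma_2(2 + \sigma_2)$. If $\sigma_2 = 0$, then $X_0 X = -\left( \begin{smallmatrix} 1 & 2\lambda \\ 0 & 1 \end{smallmatrix} \right)$, and $D = 2\lambda\sigma_1$. At $\sigma_1 = \sigma_2 = 0$ we therefore have
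$$
D = 0, \qquad dD = 2\lambda \, d\sigma_1 - 2 \, d\sigma_2, \qquad (\partial_p + \partial_q) D = 2\lambda - 2(p+q) = -\frac4\lambda.
$$
Near this point, $\{D = 0\}$ is a curve parametrized by $\sigma_2$, along which $\partial_z D \ne 0$. Moreover, \eqref{e.triple} gives
$$
\tr(X_0 X) + 2 = \sigma_2 (\sigma_2 + 2\lambda p).
$$
At a point $(p_0,q_0)$ of the curve with small $\sigma_2 > 0$, the matrix $X_0 X$ is thus elliptic. Hence $M^0$ is critical if $U_1 - U_2 = q_0 + \lambda - p_0$. Lemma~\ref{l.key} applies for $U_1 - U_2$ in an open interval $I_\lambda$ about this value and all large $|U_2|$.

\smallskip

\emph{Case} (a). Put $h = 1/\lambda$, $u = U_1/\lambda$, and $w = 1 + u$. The number $w_* = 1 + u_*$ is the real root of $w^3 + w + 1$, and it lies in $(-0.7,-0.6)$. For $u$ near $u_*$ and $\zeta$ near zero, write
$$
hH - (2 + u + \zeta) = h\mathcal A - \mathcal D,
$$
where $\mathcal D$ is diagonal. Let $\Y$ be the set of configurations $(x,x+1)$ with $\omega_x \omega_{x+1} = 11$. On $\Y$ we have $\mathcal D = \zeta$, and on the other adjacent pairs $\mathcal D = \zeta + 1$. On non-adjacent pairs, $\mathcal D - \zeta$ equals $w+1$, $w$, or $w-1$ according to whether $\omega_x + \omega_y$ is $0$, $1$, or $2$. So $\mathcal D$ is bounded away from zero off $\Y$. The Schur complement on $\ell^2(\Y)$ is a local series $\mathcal F = -\zeta + \sum_{r \ge 2} h^r \mathcal F_r$. An entry of $\mathcal F_r$ is a sum over the paths of length $r$ in $\X$ whose interior vertices avoid $\Y$, each weighted by the product of $\mathcal D^{-1}$ over these vertices. Only even $r$ occur.

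By (F5), successive points of $\Y$ differ by a translation by $3$ or $5$. Cutting at the gaps of length $5$ splits $\Y$ into single points, which we call atoms, and couples, which we call molecules. They sit at the centers of the palindromes
$$
11010\,\underline{11}\,01011 \qquad \text{and} \qquad 11010\,\underline{11}\,0\,\underline{11}\,01011.
$$
A path of length at most $10$ that begins and ends in the same cluster stays within the word shown. A path between different clusters has length at least $10$. Consequently, up to $O(h^{12})$, the operator $\mathcal F$ consists of
\begin{itemize}
\item one and the same number $f_0$ on each atom,
\item one and the same block $\left( \begin{smallmatrix} f_1 & f_2 \\ f_2 & f_1 \end{smallmatrix} \right)$ on each molecule,
\item an entry $h^{10} f_3$ across each gap of length $5$.
\end{itemize}
Here the $f_i$ are real-analytic functions of $(\zeta,u,h^2)$, and $f_0 = -\zeta + O(h^2)$. Both $f_1 - f_0$ and $f_2$ are divisible by $h^6$, as the following description of the shortest contributing paths shows.

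We compute the leading coefficients at $\zeta = 0$, starting from the configuration $(0,1)$. An atom and the left half of a molecule are first distinguished by the letter at site $4$. The only closed path of length at most $6$ that reaches this site moves the right particle there and back. Hence, at $h = 0$,
$$
\frac{f_1 - f_0}{h^6} = \frac{1}{w^2 (w-1)^2} \Big( \frac{1}{w-1} - \frac1w \Big) = \frac{1}{w^3 (w-1)^3}.
$$
For the off-diagonal entries, let $\Sigma(x,y)$ be the total weight of the shortest paths from $(0,1)$ to $(x,y)$, including the factor at $(x,y)$. Across either kind of gap,
$$
\Sigma(0,2) = \Sigma(1,2) = \frac1w, \qquad \Sigma(0,3) = \frac{1}{w(w-1)}.
$$
We split each path at its midpoint and use that the word being crossed is a palindrome. For $11011$ the possible midpoints are $(1,3)$ and $(0,4)$, and at $h = 0$,
$$
\frac{f_2}{h^6} = \frac{(\Sigma(1,2) + \Sigma(0,3))^2 + \Sigma(0,3)^2}{w-1} = \frac{w^2 + 1}{w^2 (w-1)^3}.
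$$
For $1101011$ we continue with
\begin{gather*}
\Sigma(1,3) = \Sigma(2,3) = \frac{1}{(w-1)^2}, \qquad \Sigma(0,4) = \frac{1}{w^2(w-1)}, \\
\Sigma(1,4) = \frac{w^2 + w - 1}{w^3 (w-1)^2}, \qquad \Sigma(0,5) = \frac{1}{w^2 (w-1)^2}.
\end{gather*}
The possible midpoints are $(2,4)$, $(1,5)$, and $(0,6)$, and they give
$$
f_3 = \frac{1}{w^6 (w-1)^4} \left( \frac{(w^3 + w^2 + w - 1)^2}{w+1} + \frac{(w^2 + 2w - 1)^2 + w^2}{w-1} \right).
$$
At $w_*$, the first fraction in the bracket is $(2 - w_*^2)^2/(1 + w_*) > 5$, and the second has modulus less than $3$. So the value $\tau$ of $f_3$ at $\zeta = 0$, $u = u_*$ is positive.

We now bring the even state of the molecule into resonance with the atom. By the implicit function theorem, $f_0 = 0$ has a solution $\zeta_0(u,h) = O(h^2)$. Along it,
$$
\frac{f_1 + f_2 - f_0}{h^6} = \frac{w^3 + w + 1}{w^3 (w-1)^3} + O(h^2).
$$
Since $w_*$ is a simple root, this expression vanishes on an analytic curve $u(h) = u_* + O(h^2)$. Define $U_*(\lambda) = \lambda \, u(1/\lambda)$ for large $\lambda$, and substitute
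$$
u = u(h) + a h^4, \qquad \zeta = \zeta_0(u,h) + \tau h^{10} z, \qquad |a| \le c_0, \ z \in \D.
$$
This corresponds to $z_0 = \lambda(2 + u + \zeta_0)$ and $\gamma = \tau h^9$. With real constants $b_1$ and $b_2 \ne 0$, we obtain
\begin{gather*}
f_0 = -\tau h^{10} z + O(h^{12}), \qquad f_1 + f_2 = -\tau h^{10} (z + b_1 a) + O(h^{12}), \\
f_1 - f_2 = b_2 h^6 + O(h^8).
\end{gather*}

Let $\phi_n$ be the indicator function of the $n$-th cluster. The orthogonal complement of these vectors in $\ell^2(\Y)$ is spanned by the odd states of the molecules. There $\mathcal F$ compresses to $b_2 h^6 (1 + O(h^2))$, and the off-diagonal blocks are $O(h^{10})$. The Schur complement $\hat{\mathcal F}$ on the span of the $\phi_n$ therefore differs from the compression of $\mathcal F$ by $O(h^{14})$. Define
$$
M(n,m) = \frac{\langle \phi_n, \hat{\mathcal F} \phi_m \rangle}{\tau h^{10}}, \qquad \psi_n = \frac{\phi_n}{\|\phi_n\|^2}.
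$$
Since $(\psi_n)$ is the basis dual to $(\phi_n)$, \eqref{e.red} holds. Moreover, $M = M^0 + O(h^2)$, with $e_* = z$ on atoms and $e_\circ = 2(z + b_1 a)$ on molecules. Applying (F5) successively to the words $11$, $1$, and $0$ shows that this is an effective chain with $w_0 = \circ$ and $w_1 = {\circ}{\circ}$. For $a = 0$ we have $N_0 = \Theta(2z)\Theta(z)$ and $N_1 = \Theta(2z) N_0$, so that
$$
N_0 N_1 - N_1 N_0 = \Theta(2z) \big( \Theta(z)\Theta(2z) - \Theta(2z)\Theta(z) \big) N_0, \qquad \tr N_1(0) = 0.
$$
By \eqref{e.comm}, $M^0$ is critical. Lemma~\ref{l.key} applies when $c_0$ is small and $\lambda$ is large.
\end{proof}

The final step follows the method of Damanik and Tcheremchantsev \cite{DT03}, which converts bounds on solutions into bounds on transport by way of the Parseval formula.

\begin{proof}[Proof of Theorem~\ref{t.main}]
Fix the parameters and $\omega \in \Omega$, and use the notation of Proposition~\ref{p.red}. Constants below do not depend on $\omega$. Let $T$ be large, put $\eta = 1/(|\gamma| T)$, and for $\operatorname{Im} z = \eta$ put $g_z = M_{\omega'}(z)^{-1} \delta_0$. By \eqref{e.red} and Bessel's inequality, $\|g_z\| \le 1/\eta$. The Parseval formula reads
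$$
P_\xi(R,T) = \frac{1}{\pi T} \int_\R \sum_{|x|+|y| \ge R} \big| [ (H - E - \tfrac{i}{T})^{-1} \delta_\xi ](x,y) \big|^2 \, dE.
$$
The sign of $i/T$ is immaterial since $H$ is real. Let $R$ be large and $N = \lceil 2R \rceil$. The vectors $\psi_n$ with $|n| > N$ are supported in $\{|x| + |y| \ge R\}$, so Bessel's inequality gives
\begin{equation}\label{e.parseval}
P_\xi(R,T) \gtrsim \frac1T \int_{-3/4}^{3/4} \sum_{|n| > N} |g_{E + i\eta}(n)|^2 \, dE.
\end{equation}

Suppose that $\operatorname{Im} z = \eta$ and $\dist(z,\mathcal E_{3N}) \le 2\eta$. Lemma~\ref{l.key} provides a solution of $M_{\omega'}(z) f = 0$ with $f(0) = 1$ and
$$
|f(m)| \le K \Lambda^{\dist(m,[-3N,3N])}, \qquad K = C e^{CN/T}.
$$
Let $\chi : \Z \to [0,1]$ be equal to one on $[-2N,2N]$, vanish outside $[-3N,3N]$, and have Lipschitz constant $1/N$. The sequence $r = M_{\omega'}(z)(\chi f)$ satisfies
$$
r(n) = \sum_m M_{\omega'}(z)(n,m) \, (\chi(m) - \chi(n)) f(m).
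$$
By \eqref{e.decay}, we have $|r(n)| \lesssim K/N$ for $|n| \le 3N$. For $|n| \le N$, only terms with $|m - n| > N$ contribute, and $|r(n)| \lesssim K 2^{-N}$. For $|n| > 3N$, only terms with $|m| \le 3N$ contribute, and $|r(n)| \lesssim K 2^{3N - |n|}/N$. Since $M_{\omega'}(z)$ is symmetric,
$$
1 = \sum_n \chi(n) f(n) \, [M_{\omega'}(z) g_z](n) = \sum_n r(n) g_z(n),
$$
and the Cauchy-Schwarz inequality yields
$$
1 \lesssim \frac{K}{\sqrt N} \Big( \sum_{|n| > N} |g_z(n)|^2 \Big)^{1/2} + K \sqrt N \, 2^{-N} T.
$$
For $R = T$ and for $R = T^2$, the last term tends to zero as $T \to \infty$. In both cases, for large $T$,
\begin{equation}\label{e.tail}
\sum_{|n| > N} |g_z(n)|^2 \gtrsim N K^{-2}.
\end{equation}

If $R = T$, then $K$ is bounded. Integrating \eqref{e.tail} over $\mathcal E_{3N}$ in \eqref{e.parseval}, we find
$$
P_\xi(T,T) \gtrsim |\mathcal E_{3N}| \gtrsim (\log T)^{-3}.
$$
If $R = T^2$, then $K \le e^{C'T}$. Integrating over $|E - E_c| \le \eta$, we find $P_\xi(T^2,T) \gtrsim e^{-2C'T}$. This proves \eqref{e.main}. The time-averaged $p$-th moment is at least $T^p P_\xi(T,T)$, and therefore $1 \le \tilde\beta^-_\xi(p) \le \tilde\beta^+_\xi(p) \le 1$ for every $p > 0$.
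\end{proof}

\begin{remark}
Any marker can serve as the initial configuration, so such configurations occur with bounded gaps along the chain. In case {\rm (a)} the two particles start on the central $11$ of the word $110101101011$, in case {\rm (b)} on any $11$, and in case {\rm (c)} on the two $1$'s of any $101$.
\end{remark}

\end{document}
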